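\documentclass[reqno]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{(H\arabic{hypothesis})}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Horseshoes and towers from a drift inequality]{Random horseshoes and random Young towers from a single drift inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

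\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Lamb, Tenaglia and Turaev that a nonuniformly expanding random dynamical system with diffusive noise has dense random horseshoes and a random Young tower with annealed exponential tails.
\end{abstract}
\maketitle

\section{Introduction}

When a new map is drawn at random at every time step, chaos is usually detected through positive Lyapunov exponents. These exponents only describe the average growth of tangent vectors. One would like to know that they also force geometric structures of definite size, for almost every realisation of the noise.

The deterministic theory offers two models for such structures. In an expanding horseshoe, an iterate of the map stretches each of two disjoint balls over both. In a Young tower \cite{Y98,Y99}, a reference set is divided, up to a null set, into countably many pieces, and each piece is stretched onto the whole set by its own iterate, with bounded distortion. For nonuniformly expanding maps, towers are usually built from hyperbolic times \cite{A00} by an inductive selection of disjoint pieces; see \cite{A20}.

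Random towers were introduced in \cite{BBM} for unimodal maps, and random inducing schemes for small perturbations of nonuniformly expanding maps were built in \cite{AV}. For predominantly expanding random circle maps, horseshoes were obtained in \cite{LTTc} and towers in \cite{CT}. Lamb, Tenaglia and Turaev \cite{LTT} then showed that both structures exist for nonuniformly expanding systems with diffusive noise, in any dimension. Horseshoes for the random standard map have since been constructed in \cite{T}.

The proof in \cite{LTT} begins with large deviation estimates, obtained by analytic perturbation of a transfer operator. These give a positive density of hyperbolic times, from which a sequence of so-called Young times is extracted. The horseshoes follow by a counting argument. The tower requires, in addition, the inducing construction of \cite[Chapter~5]{A20} and its random version in \cite{CT}.

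Here we prove both main theorems of \cite{LTT}, in full generality, without spectral theory, large deviations, hyperbolic times or an inductive selection of pieces. The proof rests on two observations.

The first is that one can attach to an orbit $x_n$ an explicit radius $r_n$ such that the ball $B(x_n,r_n)$ pulls back along the orbit with controlled derivative and distortion. The pair $(x_n,r_n)$ is a Markov chain. Positivity of the exponent gives a drift inequality for this chain over one fixed block of time. Consequently, the time needed for $B(x_n,r_n)$ to cover a reference ball $\Delta$ has an exponential tail.

The second is that $\partial\Delta$ can be added to the critical set at no cost, because the noise keeps orbits away from it at a rate that is uniform in $\Delta$. Pullbacks of $\Delta$ that never meet $\partial\Delta$ are nested or disjoint. The maximal ones therefore already form the partition of the tower.

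Several ingredients are borrowed. Following the size of an image that is cut by singularities is the idea behind the growth lemmas of \cite{Y98,Ch}, which Eslami \cite{E} uses to build inducing schemes for piecewise expanding maps. In logarithmic scale, our recursion for $r_n$ is a variant of Lindley's queueing recursion \cite{L}. Passing from a logarithmic drift to the contraction of a small moment is standard (see, for instance, \cite{EM}), and we combine the drift with a hitting estimate in the manner of Hairer and Mattingly \cite{HM}. Nested-or-disjoint pullbacks underlie the nice sets of \cite{RL}, their random version in \cite{S}, and the inducing schemes of \cite{P,CS}. In those works the reference set is adapted to the dynamics, whereas we keep a fixed round ball and discard pullbacks. Finally, the inclusion--exclusion argument that selects the two balls of a horseshoe is that of \cite{LTT}; we include it with its proof.

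Section~\ref{sec:results} contains the hypotheses and statements, and Section~\ref{sec:noise} two elementary consequences of diffusive noise. The main estimate is proved in Section~\ref{sec:returns}. Sections~\ref{sec:horseshoes} and~\ref{sec:tower} derive the horseshoes and the tower from it.

\section{Hypotheses and main results}\label{sec:results}

\subsection{Hypotheses}
Let $M$ be a compact $k$-dimensional Riemannian manifold without boundary, with volume $m$, distance $|x-y|$ and open balls $B(x,r)$. Let $\nu$ be the uniform probability on $Q=[-\sigma,\sigma]^k$, let $(\Omega,\PP)=(Q,\nu)^{\NN}$, and let $\theta$ be the shift on $\Omega$. Given $g\colon M\times Q\to M$, we write
\[
f_w=g(\cdot,w),\qquad f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}
\qquad (w\in Q,\ \omega\in\Omega).
\]

\begin{hypothesis}\label{H1}
The map $g$ is continuous. Each $f_w$ is $C^{1+\beta}$, $\beta>0$, with invertible derivative outside a critical set $\cC_w$. Each $g(x,\cdot)$ is a diffeomorphism onto its image, and $c_2\le|\det d_wg|\le c_1$ for some constants $c_1,c_2>0$.
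\end{hypothesis}

Put $\zeta(x,w)=\min\{1,\dist(x,\cC_w)\}$.

\begin{hypothesis}\label{H2}
The sets $\cC_w$ are closed, have zero volume and depend upper semicontinuously on $w$. There are $c_3,\alpha>0$ such that, whenever $x\notin\cC_w$ and $|x-y|\le\zeta(x,w)/2$,
\begin{align}
\max\{\|df_w(x)\|,\|df_w(x)^{-1}\|\}&\le c_3\,\zeta(x,w)^{-\alpha},\label{eq:size}\\
|\psi(x)-\psi(y)|&\le c_3\,\zeta(x,w)^{-\alpha}|x-y|^\beta,\label{eq:holder}
\end{align}
where $\psi$ is either of the functions $\log\|df_w(\cdot)^{-1}\|$ and $\log|\det df_w(\cdot)|$.
\end{hypothesis}

By upper semicontinuity, $\cC=\{(x,w):x\in\cC_w\}$ is closed in $M\times Q$.

\begin{hypothesis}\label{H3}
There is an ergodic stationary probability $\mu$ with
\[
\lambda:=-\iint\log\|df_w(x)^{-1}\|\,d\mu(x)\,d\nu(w)>0.
\]
\end{hypothesis}

We write $K=\supp\mu$ and $m^*=m|_K$.

\begin{hypothesis}\label{H4}
There is $c_4>0$ such that $m^*\otimes\nu\{\zeta\le s\}\le c_4s$ for all small $s>0$.
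\end{hypothesis}

These are the hypotheses of \cite{LTT}, with two changes that can only weaken them: the distance to $\cC_w$ is truncated at $1$, and $\det d_wg$ is not required to be H\"older continuous.

\subsection{Random horseshoes}

\begin{definition}\label{def:horseshoe}
Two disjoint balls $B_0,B_1$ form a \emph{random horseshoe} if there are constants $C>0$, $\kappa>1$ and random integers $0\le n_0<n_1<\cdots$ such that, almost surely, $\limsup_s n_s/s<C$ and the following holds. For all $s\ge0$ and $i,j\in\{0,1\}$, the map $G_s=f^{n_{s+1}-n_s}_{\theta^{n_s}\omega}$ sends some set $J\subset B_i$ diffeomorphically onto $B_j$, and $\sup_{x\in J}\|dG_s(x)^{-1}\|<\kappa^{-1}$.
\end{definition}

In particular, $G_s(B_i)\supset B_0\cup B_1$. The sets $J$ are balls up to diffeomorphism, as in the construction of \cite{LTT}. They cannot be round in general, as the torus maps $(x,y)\mapsto(2x,3y)+w$ show.

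\begin{theorem}[Lamb--Tenaglia--Turaev]\label{thm:horseshoe}
Under \ref{H1}--\ref{H4}, every nonempty relatively open subset of $K$ contains a random horseshoe. Moreover, the increments $n_{s+1}-n_s$ can be taken to be independent and distributed as $n_0$, with $n_s/s\to\EE n_0<\infty$ almost surely.
\end{theorem}

\subsection{Random Young towers}

\begin{definition}\label{def:tower}
A \emph{random Young tower} consists of a set $\Delta$ with $\mu(\Delta)>0$, a measurable return time $R\colon\Delta\times\Omega\to\{1,2,\dots,\infty\}$ and constants $\kappa>1$, $\bar C>0$ with the following property. For almost every $\omega$ there is a countable partition of $\Delta$, modulo an $m$-null set, on each element $P$ of which $R(\cdot,\omega)$ is a finite constant and $F_\omega=f^R_\omega$ satisfies:
\begin{itemize}
\item[(Q1)] $F_\omega\colon P\to\Delta$ is a diffeomorphism;
\item[(Q2)] $\sup_{x\in P}\|dF_\omega(x)^{-1}\|<\kappa^{-1}$;
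\item[(Q3)] $\bigl|\log|\det dF_\omega(x)|-\log|\det dF_\omega(y)|\bigr|\le\bar C|F_\omega(x)-F_\omega(y)|^\beta$ for all $x,y\in P$.
\end{itemize}
\end{definition}

\begin{theorem}[Lamb--Tenaglia--Turaev]\label{thm:tower}
Under \ref{H1}--\ref{H4}, there are a random Young tower and constants $D_0\ge1$, $\gamma>0$ such that
\[
m\otimes\PP\{(x,\omega)\in\Delta\times\Omega: R(x,\omega)>n\}<D_0e^{-\gamma n}\qquad\text{for all }n\ge0.
\]
\end{theorem}

\section{Averaging and covering estimates}\label{sec:noise}

This section records the two properties of the noise that we need. Given $x\in K$, we write $x_n=f^n_\omega(x)$. The first property is a classical consequence of smoothing. Since it concerns Ces\`aro averages, it requires no mixing.

\begin{lemma}\label{lem:average}
We have $g(K\times Q)\subset K$. There is $C_0$ such that $\mu\le C_0m^*$ and the law of $(x_n,\omega_n)$ is at most $C_0\,m^*\otimes\nu$ for all $x\in K$ and $n\ge1$. For every $\phi\in L^1(m^*\otimes\nu)$,
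\begin{equation}\label{eq:average}
\frac1n\sum_{j=1}^n\EE\,\phi(x_j,\omega_j)\longrightarrow\iint\phi\,d\mu\,d\nu\qquad\text{uniformly in }x\in K.
\end{equation}
\end{lemma}

\begin{proof}
The continuous map $g$ sends $\mu\otimes\nu$ to $\mu$, so it sends the support $K\times Q$ into $K$. By \ref{H1}, the law of $g(x,\omega_0)$ is then at most $C_0m^*$ for every $x\in K$, with $C_0^{-1}=c_2(2\sigma)^k$. This gives both bounds, since $\omega_n$ is independent of $x_n$.

The operator $\cP u(x)=\int u(g(x,w))\,d\nu(w)$ preserves $C(K)$, and $\sup_K|\cP u|\le C_0\|u\|_{L^1(m^*)}$. By density, it maps $L^1(m^*)$ into $C(K)$. If $\mu(G)=0$, the continuous function $\cP\one_G\ge0$ has zero $\mu$-integral, so it vanishes on $K$. Thus every stationary probability on $K$ is absolutely continuous with respect to $\mu$, and equals $\mu$ by ergodicity.

Consider the average of the laws of $x_0,\dots,x_{n-1}$, where the starting point $x\in K$ may depend on $n$. Every weak limit point of these averages is stationary, so they converge to $\mu$. Testing them against the continuous function $\cP\bar\phi$, where $\bar\phi=\int\phi(\cdot,w)\,d\nu(w)$, gives \eqref{eq:average}.
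\end{proof}

The second property provides the centre $p$ of the reference ball, together with a set from which all points near $p$ can be reached in one step.

\begin{lemma}\label{lem:target}
Let $A$ be a nonempty relatively open subset of $K$. There are a ball $B(p,\rho_0)\subset A$, an open set $U$ with $\mu(U)>0$ and a closed ball $Q_0\subset Q$ such that
\[
g(y,Q_0)\supset B(p,\rho_0)\quad\text{and}\quad\dist\bigl(y,\cC_w\cup B(p,\rho_0)\bigr)\ge\rho_0\qquad\text{for all }y\in U,\ w\in Q_0.
\]
\end{lemma}

\begin{proof}
The set $g^{-1}(A)$ has $\mu\otimes\nu$-measure $\mu(A)>0$, whereas $\cC$, $M\times\partial Q$ and $\{(y,w):g(y,w)=y\}$ are null. Hence there is $(y_0,w_0)\in(K\times\operatorname{int}Q)\setminus\cC$ with $p:=g(y_0,w_0)\in A\setminus\{y_0\}$. As $\cC$ is closed, we can choose a closed ball $Q_0\subset\operatorname{int}Q$ centred at $w_0$, and $\rho_0>0$, such that $B(y_0,3\rho_0)$ misses $p$ and every $\cC_w$ with $w\in Q_0$. Decrease $\rho_0$ so that $B(p,\rho_0)\cap K\subset A$ and $\overline B(p,\rho_0)$ misses $g(y_0,\partial Q_0)$.

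For $y$ in a small open neighbourhood $U\subset B(y_0,\rho_0)$ of $y_0$, the connected set $B(p,\rho_0)$ contains $g(y,w_0)$ and misses $g(y,\partial Q_0)=\partial g(y,Q_0)$. It therefore lies in $g(y,Q_0)$. Taking $y=y_0$ shows that it lies in $K$, and hence in $A$.
\end{proof}

We decrease $\rho_0$ further, so that it is smaller than $1$ and than the injectivity and convexity radii of $M$.

\section{Existence of expanding returns}\label{sec:returns}

In this section we prove the estimate from which both theorems follow. It concerns inverse branches on a closed ball $\Delta=\overline B(p,\rho)$, with $0<\rho<\rho_0$.

\begin{definition}\label{def:branch}
An \emph{$\omega$-branch of order $n\ge1$} is a continuous map $h\colon\Delta\to M$ such that $f^n_\omega\circ h=\mathrm{id}$ and
\begin{itemize}
\item[(B1)] $f^j_\omega(h(\Delta))$ is disjoint from $\cC_{\omega_j}\cup\partial\Delta$ for $0\le j<n$;
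\item[(B2)] $\|df^n_\omega(h(y))^{-1}\|\le1/2$ for all $y\in\Delta$;
\item[(B3)] $\bigl|\log|\det df^n_\omega(h(y))|-\log|\det df^n_\omega(h(z))|\bigr|\le\beta^{-1}\rho^{-\beta}|y-z|^\beta$ for all $y,z\in\Delta$.
\end{itemize}
\end{definition}

By (B1), $f^n_\omega$ is a local diffeomorphism near $h(\Delta)$, so it maps $h(\Delta)$ diffeomorphically onto $\Delta$. By a \emph{stopping time} we mean a measurable function $\tau\colon\Omega\to\{1,2,\dots,\infty\}$ such that each event $\{\tau=n\}$ depends only on $\omega_0,\dots,\omega_{n-1}$.

\begin{proposition}\label{prop:main}
Let $A$, $p$ and $\rho_0$ be as in Lemma~\ref{lem:target}, and let $\rho$ be small enough. There are $C_1,\gamma>0$, an $m^*$-integrable function $H\colon K\to[1,\infty]$ and stopping times $\tau_{x,r}$ such that, for all $x\in K$ and $0<r\le\rho$:
\begin{itemize}
\item[(i)] if $\tau_{x,r}(\omega)=n<\infty$, there is an $\omega$-branch $h$ of order $n$ with $x\in h(\Delta)\subset B(x,r)$;
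\item[(ii)] $\PP\{\tau_{x,r}>n\}\le C_1H(x)\,r^{-1}e^{-\gamma n}$ for all $n\ge0$.
\end{itemize}
\end{proposition}

The radius $\rho$ is fixed in \eqref{eq:rho}. All constants chosen before that point are independent of $\rho$.

\subsection{The radius process}
We enlarge the critical set by $\partial\Delta$. Put $\varepsilon=\lambda/3$ and
\[
\zeta_\Delta(x,w)=\min\{\zeta(x,w),\dist(x,\partial\Delta)\},\qquad
\ell=b\log\frac{2}{\zeta_\Delta},\qquad
\varphi(x,w)=\log\|df_w(x)^{-1}\|+2\varepsilon.
\]
Then $\iint\varphi\,d\mu\,d\nu=-\varepsilon$, and $e^{|\varphi|}\le c_3e^{2\varepsilon}\zeta_\Delta^{-\alpha}$ by \eqref{eq:size}. Since $e^{-\ell}=(\zeta_\Delta/2)^b$, we can fix the constant $b$ so large that, wherever $\zeta_\Delta>0$,
\begin{equation}\label{eq:b}
e^{|\varphi|-\ell}\le\rho_0,\qquad e^{-\ell}\le\zeta_\Delta/8,\qquad c_3(\zeta_\Delta/2)^{-\alpha}e^{-\beta\ell}\le\varepsilon.
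\end{equation}
In particular, $|\varphi|\le\ell$. If $y,z\in B(x,e^{-\ell(x,w)})$, then $\zeta(y,w)\ge\zeta_\Delta(x,w)/2\ge2|y-z|$. Hence both functions $\psi$ in \eqref{eq:holder} satisfy
\begin{equation}\label{eq:local}
|\psi(y)-\psi(z)|\le\varepsilon\bigl(e^{\ell(x,w)}|y-z|\bigr)^\beta\qquad\text{for all }y,z\in B(x,e^{-\ell(x,w)}).
\end{equation}

Given $x\in K$ and $r\in(0,1]$, write $\varphi_n=\varphi(x_n,\omega_n)$ and $\ell_n=\ell(x_n,\omega_n)$, and define
\begin{equation}\label{eq:radius}
r_0=r,\qquad r_{n+1}=e^{-\varphi_n}\min\{r_n,e^{-\ell_n}\}.
\end{equation}
If $\ell_n=\infty$, all later radii are set to $0$. By \eqref{eq:b}, $r_n\le\rho_0$ for $n\ge1$. The pair $(x_n,r_n)$ is a time-homogeneous Markov chain, and we define the stopping time
\[
\tau_{x,r}=\inf\{n\ge1: x_n\in\Delta\text{ and }r_n>2\rho\}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:main}\,(i)]
Let $n=\tau_{x,r}(\omega)$ and, for $0\le j<n$, put $u_j=\min\{r_j,e^{-\ell_j}\}>0$. The ball $B(x_j,u_j)$ misses $\cC_{\omega_j}\cup\partial\Delta$. On this ball $f_{\omega_j}$ is a local diffeomorphism and, by \eqref{eq:local},
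\[
\|(df_{\omega_j})^{-1}\|\le e^{\varphi_j-\varepsilon}=e^{-\varepsilon}u_j/r_{j+1}.
\]
Lift a radial geodesic of $B(x_{j+1},r_{j+1})$ through $f_{\omega_j}$, starting at $x_j$. Every partial lift has length at most $e^{-\varepsilon}u_j$, so it stays in a fixed compact subset of $B(x_j,u_j)$, and the whole geodesic lifts. Lifts through a local diffeomorphism depend continuously on the path. Their endpoints therefore define a $C^1$ right inverse $B(x_{j+1},r_{j+1})\to B(x_j,u_j)$ of $f_{\omega_j}$, which sends $x_{j+1}$ to $x_j$.

Since $u_i\le r_i$ for each $i$, these inverses can be composed, and the bounds on their derivatives telescope. We obtain right inverses $h_j$ of $f^{n-j}_{\theta^j\omega}$ with $h_j=f^j_\omega\circ h_0$ and
\begin{equation}\label{eq:telescope}
h_j\colon B(x_n,r_n)\to B(x_j,u_j),\qquad\|dh_j\|\le e^{-\varepsilon(n-j)}u_j/r_n.
\end{equation}
As $x_n\in\Delta$ and $r_n>2\rho$, their domain contains $\Delta$. The map $h=h_0|_\Delta$ satisfies $x\in h(\Delta)\subset B(x,r)$ and (B1). It satisfies (B2) because $u_0\le r\le\rho$. Finally, $\Delta$ is convex and $e^{\ell_j}u_j\le1$, so \eqref{eq:local} and \eqref{eq:telescope} bound the left side of (B3) by
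\[
\sum_{j<n}\varepsilon\bigl(e^{\ell_j}|h_j(y)-h_j(z)|\bigr)^\beta
\le\frac{|y-z|^\beta}{\rho^\beta}\sum_{i\ge1}\varepsilon e^{-\varepsilon\beta i}
\le\frac{|y-z|^\beta}{\beta\rho^\beta}.\qedhere
\]
\end{proof}

\subsection{The drift inequality and the tail estimate}

\begin{proof}[Proof of Proposition~\ref{prop:main}\,(ii)]
We allow any initial state $(x,r)\in K\times(0,1]$ and write $\tau=\tau_{x,r}$.

\smallskip
\emph{Step 1: choice of a block length.}
The $s$-neighbourhood of $\partial\Delta$ has volume $O(s)$, uniformly in $\rho$. Together with \ref{H4}, this bounds $\iint\zeta_\Delta^{-1/2}\,dm^*d\nu$ independently of $\rho$. Hence $\varphi\in L^1(m^*\otimes\nu)$ and, by Lemma~\ref{lem:average}, there is a constant $C_2$ such that
\begin{equation}\label{eq:moment}
\EE\,e^{\ell_j/(2b)}\le C_2\qquad\text{for all }x\in K,\ j\ge1.
\end{equation}
For $N\ge2$ put
\[
S=\varphi_1+\dots+\varphi_{N-1}+2\ell_N,\qquad Z=2(\ell_1+\dots+\ell_N)\ge|S|.
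\]
Apply \eqref{eq:average} to $\varphi$ and to $\one_U$, neither of which depends on $\rho$. Since $\varphi$ has mean $-\varepsilon$ and $\EE\ell_N\le2b\log C_2$, we can fix $N$ such that
\begin{equation}\label{eq:N}
\EE S\le-1\quad\text{and}\quad\max_{1\le n<N}\PP\{x_n\in U\}\ge\mu(U)/2\qquad\text{for all }x\in K.
\end{equation}
By \eqref{eq:moment} and H\"older's inequality, $\EE e^{Z/(4bN)}\le C_2$. Also, the inequality $e^y\le1+y+y^2e^{|y|}$ gives $\EE e^{2tS}\le1-2t+4t^2\EE[Z^2e^{2tZ}]$ for $t>0$. We can therefore fix $0<t<\min\{1,1/(8b)\}$ so small that
\begin{equation}\label{eq:t}
\EE e^{2tS}\le1-t\quad\text{and}\quad\EE e^{2tZ}\le4\qquad\text{for all }x\in K.
\end{equation}

\smallskip
\emph{Step 2: the drift.}
The term $\ell_0$ is not covered by \eqref{eq:moment}, so we absorb it into a weight. Put
\[
H(x)=\Bigl(\int e^{4t\ell(x,w)}\,d\nu(w)\Bigr)^{1/2},\qquad V_n=H(x_n)\,r_n^{-t}\ge1.
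\]
Since $4t<1/(2b)$, the function $H$ is $m^*$-integrable. We may assume that $H(x)<\infty$; then all $\ell_n$ and $V_n$ are finite almost surely. From $1/r_{n+1}=e^{\varphi_n}\max\{1/r_n,e^{\ell_n}\}$ and $\varphi_n\le\ell_n$ we get, by induction on $n\ge1$,
\begin{equation}\label{eq:unroll}
1/r_n\le\max\bigl\{r^{-1}e^{2\ell_0}e^{\varphi_1+\dots+\varphi_{n-1}},\ e^{2(\ell_1+\dots+\ell_{n-1})}\bigr\}.
\end{equation}
Note that $H(x)^2=\EE e^{4t\ell_0}$ and $H(x_N)^2=\EE[e^{4t\ell_N}\mid\omega_0,\dots,\omega_{N-1}]$. Thus \eqref{eq:unroll}, the Cauchy--Schwarz inequality and \eqref{eq:t} give
\begin{equation}\label{eq:drift}
\begin{aligned}
\EE V_N&\le r^{-t}\,\EE\bigl[e^{2t\ell_0}\cdot e^{t(\varphi_1+\dots+\varphi_{N-1})}H(x_N)\bigr]+\EE\bigl[e^{2t(\ell_1+\dots+\ell_{N-1})}H(x_N)\bigr]\\
&\le V_0\,(\EE e^{2tS})^{1/2}+(\EE e^{2tZ})^{1/2}\\
&\le(1-t/2)V_0+2.
\end{aligned}
\end{equation}

\smallskip
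\emph{Step 3: stopping within one block.}
Suppose that $V_0\le12/t$. For $1\le n<N$, the same three tools give
\[
\EE r_n^{-t}\le r^{-t}\,\EE[e^{2t\ell_0}e^{tZ}]\le2V_0\le24/t.
\]
Define $\delta>0$ by $24\delta^t/t=\mu(U)/4$. By Markov's inequality and \eqref{eq:N}, there is $1\le n<N$ with
\[
\PP\{x_n\in U,\ r_n\ge\delta\}\ge\mu(U)/4.
\]
We now fix any $\rho<\rho_0$ such that
\begin{equation}\label{eq:rho}
2\rho<\delta\,(\rho_0/2)^{2b}.
\end{equation}
Condition on $\omega_0,\dots,\omega_{n-1}$, with $x_n\in U$ and $r_n\ge\delta$. By Lemma~\ref{lem:target} and the bound $|\det d_wg|\le c_1$, the event $\{\omega_n\in Q_0,\ x_{n+1}\in\Delta\}$ has conditional probability at least $m(\Delta)/(c_1(2\sigma)^k)$. On this event $\zeta_\Delta(x_n,\omega_n)\ge\rho_0$, so
\[
r_{n+1}\ge r_ne^{-2\ell_n}\ge\delta(\rho_0/2)^{2b}>2\rho.
\]
We conclude that
\begin{equation}\label{eq:hit}
V_0\le12/t\quad\Longrightarrow\quad\PP\{\tau\le N\}\ge q:=\frac{\mu(U)\,m(\Delta)}{4c_1(2\sigma)^k}>0.
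\end{equation}

\smallskip
\emph{Step 4: iteration.}
Put $D=3/q$ and $\vartheta=\max\{1-t/4,\,1-1/D\}<1$. By \eqref{eq:hit}, at least one of the numbers $tV_0/4$ and $D\,\PP\{\tau\le N\}$ is at least $3$. Hence, by \eqref{eq:drift},
\begin{align*}
\EE\bigl[(V_N+D)\one_{\{\tau>N\}}\bigr]&\le(1-t/2)V_0+2+D-D\,\PP\{\tau\le N\}\\
&\le(1-t/4)V_0+D-1\le\vartheta\,(V_0+D).
\end{align*}
This holds for every initial state. The Markov property at times $N,2N,\dots$ now gives
\[
D\,\PP\{\tau>jN\}\le\EE\bigl[(V_{jN}+D)\one_{\{\tau>jN\}}\bigr]\le\vartheta^j(V_0+D)\qquad\text{for all }j\ge0.
\]
Since $1\le V_0\le H(x)/r$, this proves (ii) with $e^{-\gamma N}=\vartheta$.
\end{proof}

\section{Existence of horseshoes}\label{sec:horseshoes}

We deduce Theorem~\ref{thm:horseshoe} by the counting argument of \cite{LTT}. The ball $\Delta$ contains about $r^{-k}$ disjoint balls of radius $r$, and each of them covers $\Delta$ with frequency at least of order $1/\log(1/r)$. Two of them must then often do so at the same time.

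\subsection{Preliminaries}
For a stopping time $\tau$, put $s_0=0$ and $s_{j+1}=s_j+\tau(\theta^{s_j}\omega)$ as long as $s_j$ is finite. Let $T(\tau)$ be the random set of finite values among $s_1,s_2,\dots$

\begin{lemma}\label{lem:renewal}
Almost surely, $T(\tau)$ has density $1/\EE\tau$ in $\NN$, where $1/\infty=0$. If $\tau$ is almost surely finite, the increments $s_{j+1}-s_j$ are independent copies of $\tau$.
\end{lemma}

\begin{proof}
Conditionally on finite values of $s_1,\dots,s_j$, the sequence $\theta^{s_j}\omega$ has law $\PP$. If $\PP\{\tau=\infty\}>0$, it follows that $T(\tau)$ is almost surely finite. Otherwise the increments are independent copies of $\tau$, and $s_j/j\to\EE\tau\in[1,\infty]$ by the strong law of large numbers for nonnegative variables.
\end{proof}

\subsection{Horseshoe construction}

\begin{proof}[Proof of Theorem~\ref{thm:horseshoe}]
Given $A$, take $\Delta\subset A$ from Proposition~\ref{prop:main}. Choose $H_0$ such that $G=\{x\in B(p,\rho/2):H(x)\le H_0\}$ has positive volume. For $r<\rho/2$, let $\{z_1,\dots,z_L\}$ be a maximal $3r$-separated subset of $G$. The balls $B(z_i,3r)$ cover $G$, so $L\ge cr^{-k}$ with $c>0$ independent of $r$. The balls $B_i=\overline B(z_i,r)$ are disjoint and lie in $\Delta$.

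By Proposition~\ref{prop:main}\,(ii), the stopping times $\tau_i=\tau_{z_i,r}$ satisfy
\[
\EE\tau_i\le\sum_{n\ge0}\min\{1,C_1H_0r^{-1}e^{-\gamma n}\}=O(\log(1/r)).
\]
We can therefore fix $r$ so small that $\sum_i1/\EE\tau_i>1$.

For $i\ne j$, consider the stopping time $\tau_{ij}=\inf\bigl(T(\tau_i)\cap T(\tau_j)\bigr)$. Both recursions start afresh at every common point, so $T(\tau_i)\cap T(\tau_j)=T(\tau_{ij})$. The union of the sets $T(\tau_i)$ has upper density at most $1$. Thus Lemma~\ref{lem:renewal} and inclusion--exclusion give
\[
1\ge\sum_i\frac1{\EE\tau_i}-\sum_{i<j}\frac1{\EE\tau_{ij}}.
\]
Hence $\EE\tau_{ij}<\infty$ for some pair of indices, which we rename $0,1$. Let $n_0<n_1<\cdots$ enumerate $T(\tau_{01})$. By Lemma~\ref{lem:renewal}, its increments are independent copies of $n_0$, and $n_s/s\to\EE n_0<\infty$ almost surely.

Fix $i\in\{0,1\}$. For consecutive elements $a<a'$ of $T(\tau_i)$, Proposition~\ref{prop:main}\,(i) provides a $\theta^a\omega$-branch of order $a'-a$ that maps $\Delta$ into $B_i\subset\Delta$. Composing these branches between $n_s$ and $n_{s+1}$ gives a right inverse $h\colon\Delta\to B_i$ of $f^{n_{s+1}-n_s}_{\theta^{n_s}\omega}$, which is an embedding with $\|dh\|\le1/2$. Definition~\ref{def:horseshoe} holds with $J=h(B_j)$ and $\kappa=3/2$.
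\end{proof}

\section{Young tower with annealed exponential tails}\label{sec:tower}

It remains to prove Theorem~\ref{thm:tower}. Take $\Delta\subset K$ from Proposition~\ref{prop:main}; then $\mu(\Delta)>0$. The next lemma is the reason for including $\partial\Delta$ in (B1).

\begin{lemma}\label{lem:nested}
Let $h,h'$ be $\omega$-branches of orders $n\le n'$ whose images intersect. Then $h'(\Delta)\subset h(\Delta)$. If $n=n'$, then $h=h'$.
\end{lemma}

\begin{proof}
Put $\chi=f^n_\omega\circ h'$ and choose $y,y'\in\Delta$ with $h'(y')=h(y)$, so that $\chi(y')=y$. If $n=n'$, then $\chi$ is the identity. If $n<n'$, then $\chi(\Delta)$ is connected, meets $\Delta$ and misses $\partial\Delta$. In both cases $\chi(\Delta)\subset\Delta$.

The maps $h'$ and $h\circ\chi$ are continuous lifts of $\chi$ through $f^n_\omega$. The set where they agree is closed and contains $y'$. It is also open, because $f^n_\omega$ is locally injective at each point of $h(\Delta)$. Hence $h'=h\circ\chi$ on $\Delta$.
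\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
For $x\in\Delta$, let $R(x,\omega)$ be the least order of an $\omega$-branch whose image contains $x$, and let $R(x,\omega)=\infty$ if there is no such branch.

\smallskip
\emph{The partition.}
Fix $\omega$. If $R(x,\omega)=n<\infty$, let $P(x)$ be the image of the branch of order $n$ through $x$, which is unique by Lemma~\ref{lem:nested}. This set is connected and misses $\partial\Delta$, so it lies in $\Delta$. If a branch of order less than $n$ had an image meeting $P(x)$, that image would contain $P(x)$, and hence $x$, which is impossible. So $R(\cdot,\omega)=n$ on $P(x)$, and $P(y)=P(x)$ for every $y\in P(x)$. The sets $P(x)$ thus partition $\{R(\cdot,\omega)<\infty\}$. There are countably many of them, since each has nonempty interior. By Definition~\ref{def:branch}, they satisfy (Q1)--(Q3) with $\kappa=3/2$ and $\bar C=\beta^{-1}\rho^{-\beta}$.

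\smallskip
\emph{Measurability.}
In the Polish space $\Delta\times\Omega\times C(\Delta,M)$, let $\Gamma_n$ be the set of triples $(x,\omega,h)$ such that $h$ is an $\omega$-branch of order $n$ and $x\in h(\Delta)$. The conditions $f^n_\omega\circ h=\mathrm{id}$ and $x\in h(\Delta)$ are closed, and (B1) is open because $\cC$ is closed. Given (B1), conditions (B2) and (B3) need only be checked on a countable dense subset of $\Delta$. Moreover, $(y,w)\mapsto df_w(y)$ is Borel outside $\cC$, being a limit of difference quotients. Hence $\Gamma_n$ is Borel.

By Lemma~\ref{lem:nested}, the projection to $\Delta\times\Omega$ is injective on $\Gamma_n$. The Lusin--Souslin theorem \cite[Theorem~15.1]{K} states that if a continuous map between Polish spaces is injective on a Borel set, then the image of that set is Borel. The set $\{R\le n\}$ is the union of the projections of $\Gamma_1,\dots,\Gamma_n$, so $R$ is Borel.

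\smallskip
\emph{The tail.}
Proposition~\ref{prop:main}\,(i) gives $R(x,\omega)\le\tau_{x,\rho}(\omega)$. Integrating Proposition~\ref{prop:main}\,(ii) over $\Delta\subset K$, we obtain
\[
m\otimes\PP\{R>n\}\le C_1\rho^{-1}\|H\|_{L^1(m^*)}\,e^{-\gamma n}.
\]
In particular, $R$ is finite almost everywhere. By Fubini's theorem, for almost every $\omega$ the sets $P(x)$ cover $\Delta$ up to an $m$-null set.
\end{proof}

\end{document}
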